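# Persistence of local cohomology for powers of edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Bernal, Morey and Villarreal proved that the associated primes of the powers of an edge ideal $I$ form an ascending chain. We extend their theorem from $H^0$ to all local cohomology modules. If the $i$-th local cohomology of $I^k/I^{k+1}$ at a prime is nonzero, then so is that of $I^{k+1}/I^{k+2}$. With $r$ variables, no new nonvanishing appears after $k=r$. The result holds for every quadratic monomial ideal over every field, and it implies that the depth of the powers is non-increasing.

## 1. Introduction

Let $\Bbbk$ be a field, $R=\Bbbk[x_v:v\in V]$ a polynomial ring, and $\mathfrak m=(x_v:v\in V)$. For a prime $\mathfrak p$ and an $R$-module $L$, write
$$H^i_{(\mathfrak p)}(L)=H^i_{\mathfrak pR_{\mathfrak p}}(L_{\mathfrak p}).$$
For finitely generated $L$, we have $H^0_{(\mathfrak p)}(L)\neq0$ exactly when $\mathfrak p\in\operatorname{Ass}L$.

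### Previous results

Let $I$ be the edge ideal of a graph.

- Martínez-Bernal, Morey and Villarreal [MMV] proved that $\operatorname{Ass}(R/I^k)\subseteq\operatorname{Ass}(R/I^{k+1})$. Equivalently, the sets $\operatorname{Ass}(I^k/I^{k+1})$ ascend. Reyes and Toledo [RT] extended this to graphs with loops, and Lam and Trung [LT] described these primes by ear decompositions.
- T. N. Trung [T] showed that $\operatorname{depth}R/I^k=1$ persists for connected bipartite graphs. Hien, Lam and Trung [HLT] proved that $H^1_{\mathfrak m}(R/I^k)\ne0$ persists under additional hypotheses, and conjectured this for all connected graphs.
- The strongest extension of [MMV] that I know is announced in the December 2026 preprint [D]. It gives a formula for the function $k\mapsto\operatorname{depth}R/I^k$ and shows that this function is non-increasing.

These results concern $H^0$, $H^1$, or the lowest nonzero local cohomology module. We treat every cohomological degree.

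### New results

**Theorem A.** *Let $I\subset R$ be a nonzero ideal generated by monomials of degree two. For every prime $\mathfrak p$, all $i,k\ge0$, and all $l\ge\min\{k,|V|\}$,*
$$H^i_{(\mathfrak p)}(I^k/I^{k+1})\ne0\quad\Longrightarrow\quad H^i_{(\mathfrak p)}(I^l/I^{l+1})\ne0 .$$
*Equivalently, for every $j$ the sets $\operatorname{Supp}\operatorname{Ext}^j_R(I^k/I^{k+1},R)$ form an ascending chain, which is constant for $k\ge|V|$.*

**Corollary B.** *Let $I$ be as in Theorem A, and suppose $H^i_{(\mathfrak p)}(R/I^k)\ne0$. Then for every $l\ge k$,*
$$H^i_{(\mathfrak p)}(R/I^{l+1})\neq0\qquad\text{or}\qquad H^{i-1}_{(\mathfrak p)}(R/I^{l})\ne0 .$$

*Proof.* The $I$-adic filtration gives $H^i_{(\mathfrak p)}(I^j/I^{j+1})\neq0$ for some $j<k$. By Theorem A, the middle term of the exact sequence
$$H^{i-1}_{(\mathfrak p)}(R/I^l)\to H^i_{(\mathfrak p)}(I^l/I^{l+1})\to H^i_{(\mathfrak p)}(R/I^{l+1})$$
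is nonzero. ∎

Take $l=k$ in Corollary B. The case $i=0$ is the theorem of [MMV], and the case $i=\operatorname{depth}(R/I^k)_{\mathfrak p}$ gives the monotonicity of depth. Example 5.1 shows that new local cohomology can keep appearing long after the depth has stabilized.

I do not recover the depth formula of [D], and no result of [D] is used. I also do not know whether the second alternative in Corollary B can be dropped. Thus the corollary gives the implication conjectured in [HLT] only when $\operatorname{depth}R/I^k>0$.

### Method and credits

We first determine when certain relative simplicial complexes attached to a weighted graph have homology (Theorem 2.1). We then express local cohomology as an Ext group over the Boolean lattice, truncate along linear strands, and induct on subsets of $V$.

The complexes are weighted versions of the secant complexes of [SS]. The invariant $\mu$ is taken from [LT, LTT]; see also [F]. Lemma 3.1 is a linear-quotients property of complementary edge ideals (compare [FM, HQS]), and I claim no novelty for it. Section 4 uses Takayama's multigraded approach to local cohomology [Ta] and Yanagawa's squarefree modules [Y]. As in [MMV], parallelizations connect powers of $I$ with matchings.

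## 2. Covering complexes

Let $G$ be the graph on $V$ with an edge $uv$ for each generator $x_ux_v$ of $I$. Loops count as edges. We identify subsets of $V$ with induced subgraphs, and the edge $uv$ with the vector $e_u+e_v$. For $a\in\mathbb N^V$, let $|a|=\sum a_v$, and let $a|_B$ agree with $a$ on $B$ and vanish elsewhere. Write $1_B$ for the indicator vector of $B$.

Let $\nu(a)$ be the largest number of edges, with repetition allowed, whose sum is at most $a$. It is the matching number of the *parallelization* $G^a$. This simple graph has $a_v$ copies of each vertex $v$, and two distinct copies are adjacent when their images form an edge of $G$. Put
$$\rho(a)=|a|-\nu(a).$$
Since $\nu(a+e_v)\le\nu(a)+1$, the function $\rho$ is non-decreasing. For $a$ with support $W$, define the simplicial complex
$$\Sigma(a,t)=\{B\subseteq W:\rho(a|_B)\le t\}.$$
It has no faces when $t<0$.

We use augmented chain complexes over $\Bbbk$, and **we put the face $B$ in degree $|W\setminus B|$**. The boundary map then raises the degree, so we write $H^p$ for homology in degree $p$. A relative chain or cochain complex is acyclic if its basis is closed under adding and removing a fixed vertex. We call this *toggling* that vertex.

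Let $C(a,s)$ be the chain complex of the pair
$$\bigl(\Sigma(a,|a|-s),\ \Sigma(a,|a|-s-1)\bigr).$$
Its basis consists of the sets $B\subseteq W$ with $\rho(a|_B)=|a|-s$. Define
$$\Lambda_s(W)=\{p: H^p(C(a,s))\ne0\text{ for some }a\text{ with support }W\}.$$
This set is empty for $s<0$.

An *ear sequence* of a connected graph $W$ consists of a root vertex and a sequence of walks that together cover its vertices. Both ends of each walk must lie in the union of the root and the earlier walks. A walk of length $\ell$ has *cost* $\lfloor \ell/2\rfloor$. Let $\mu(W)$ be the least total cost of an ear sequence. Adding one vertex at a time shows that $\mu(W)\le|W|-1$.

**Theorem 2.1.** *Let $W$ be connected with $n\geq2$ vertices.*

1. *If $p\in\Lambda_s(W)$, then $s\ge\max\{\mu(W),(n+p-1)/2\}$.*
2. *For $1\le p\le n$, the converse holds.*
3. *If $0\in\Lambda_s(W)$, then $0\in\Lambda_l(W)$ for all $l\ge\min\{s,n\}$.*

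We prove this in Section 3. The proof of Theorem A uses only the following consequence.

**Proposition 2.2.** *Let $W\subseteq V$ be arbitrary and let $p\in\Lambda_s(W)$.*

1. *If $l>s$ and $p<|W|$, then $p+1\in\Lambda_l(W)$.*
2. *If $l\ge\min\{s,|W|\}$, then $p\in\Lambda_l(W)$, unless $W$ is independent and $p=0$.*

*Proof.* There is nothing to prove for $W=\emptyset$. For connected $W$ with at least two vertices, both statements follow from Theorem 2.1.

For a single vertex, $\Lambda_0=\{0\}$. For $s\ge1$, we have $\Lambda_s=\{1\}$ if the vertex has no loop, and $\Lambda_s=\{0,1\}$ if it has one. So both statements hold in this case too.

In general, let $W_1,\dots,W_c$ be the components of $W$. The function $\rho$ is additive over components and non-decreasing on each, so
$$C(a,s)\cong\bigoplus_{s_1+\dots+s_c=s}\ \bigotimes_j C(a|_{W_j},s_j).$$
By the Künneth formula, $p\in\Lambda_s(W)$ exactly when $p=\sum p_j$ and $s=\sum s_j$ with $p_j\in\Lambda_{s_j}(W_j)$.

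For (1), choose $j$ with $p_j<|W_j|$, and replace $(p_j,s_j)$ by $(p_j+1,s_j+l-s)$.

For (2), first replace each $s_j$ by $\min\{s_j,|W_j|\}$, which makes $\sum s_j\le l$. Outside the excluded case, some component has an edge or has $p_j>0$. Increase its $s_j$ until the sum is $l$. ∎

## 3. Proof of Theorem 2.1

In this section $W$ is connected, $n=|W|\ge2$, and $\mu=\mu(W)$. All vectors and edges are supported in $W$. Let $\mathcal D_t$ be the set of sums of $t$ edges. Then
$$\rho(c)\le t\iff c\le d\ \text{ for some }d\in\mathcal D_t. \tag{3.1}$$
Indeed, $\rho(d)=t$ for $d\in\mathcal D_t$. Conversely, a maximum matching of $G^c$, together with one edge of $W$ for each unmatched vertex, covers $c$ with $\rho(c)$ edges.

### 3.1. Exchangeable vertices

Call a linear order on $W$ *connected* if every vertex except the first has an earlier neighbour. Given such an order and $d\in\mathcal D_t$, put
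$$\operatorname{Ex}(d)=\{v: d-e_v+e_u\in\mathcal D_t\text{ for some }u<v\},\qquad Z(d)=W\setminus\operatorname{Ex}(d).$$
The first vertex lies in $Z(d)$. Since $d$ is positive on $\operatorname{Ex}(d)$,
$$n\le 2t+|Z(d)|. \tag{3.2}$$
Write $d'\succ d$ if $d'$ is larger than $d$ at the first vertex where they differ. Lemmas 3.1–3.4 hold for every connected order.

To compare $d,d'\in\mathcal D_t$, represent $d$ by $t$ red edges and $d'$ by $t$ blue edges. At each vertex, pair as many red edge-ends as possible with blue edge-ends. This splits the edges into closed and open alternating trails. An open trail can end in a red edge at $v$ only if $d_v>d'_v$, and in a blue edge only if $d_v<d'_v$. *Switching* a trail means replacing its red edges by its blue edges in the representation of $d$.

**Lemma 3.1.** *If $d,d'\in\mathcal D_t$ and $d'\succ d$, then $d'_v<d_v$ for some $v\in\operatorname{Ex}(d)$.*

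*Proof.* Let $u$ be the first vertex where $d$ and $d'$ differ. Some open trail starts at $u$ with a blue edge. If it ends with a red edge at $v$, then $v>u$, and switching gives $d-e_v+e_u\in\mathcal D_t$.

Otherwise this trail has more blue than red edges. So another trail has two red ends, at vertices $w\le v$ that both come after $u$. Switching it gives $d-e_v-e_w\in\mathcal D_{t-1}$. Adding an edge from $w$ to an earlier neighbour $u'$ gives $d-e_v+e_{u'}\in\mathcal D_t$. ∎

**Lemma 3.2.** *Every $d\in\mathcal D_t$ satisfies $\mu\le t+|Z(d)|-1$.*

*Proof.* Fix $t$ red edges with sum $d$. We build an ear sequence rooted at the first vertex. If $U$ is the set covered so far, we keep the total cost at most
$$\#\{\text{red edges inside }U\}+|U\cap Z(d)|-1 .$$
Let $v$ be the first vertex outside $U$. It has a neighbour $r\in U$. If $v\in Z(d)$, add the walk $r,v,r$, which has cost one.

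Otherwise, compare $d$ with $d-e_v+e_u\in\mathcal D_t$, where $u<v$ and hence $u\in U$. There is an alternating trail from $u$ to $v$ that ends in a red edge. Take the part of it after its last visit to $U$, and let $\ell$ be its length. This part contains $\lceil \ell/2\rceil$ red edges, none of which lies inside $U$. Extend it by the edge $vr$ and add the resulting walk. Its cost is $\lfloor(\ell+1)/2\rfloor=\lceil \ell/2\rceil$.

Both steps preserve the bound, and eventually $U=W$. ∎

**Lemma 3.3.**

1. *If $a$ has support $W$ and $H^m(\Sigma(a,t))\neq0$, then some $d\in\mathcal D_t$ satisfies $|Z(d)|=m$ and $a\ge d+1_{Z(d)}$. In particular, $|a|\ge2t+m$.*
2. *For every $d\in\mathcal D_t$, the complex $\Sigma(d+1_{Z(d)},t)$ has a cycle in which the face $\operatorname{Ex}(d)$ has coefficient $1$.*

*Proof.* Using (3.1), label each face $B\in\Sigma(a,t)$ by the $\succ$-largest $d\in\mathcal D_t$ with $a|_B\le d$. The label of a subface is at least as large. So the labels filter $\Sigma(a,t)$ by subcomplexes.

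A face $B$ has label $d$ exactly when $a|_B\le d$ with equality on $\operatorname{Ex}(d)$. Indeed, strict inequality at a vertex of $\operatorname{Ex}(d)$ gives a larger label by exchange. If equality holds there, Lemma 3.1 excludes a larger label.

Hence the faces with label $d$, if there are any, form the interval
$$\operatorname{Ex}(d)\subseteq B\subseteq\{v:a_v\le d_v\},$$
and in that case $a=d$ on $\operatorname{Ex}(d)$. The corresponding quotient of the filtration is acyclic unless the interval is a single face. A single face lies in degree $|Z(d)|$ and forces $a\ge d+1_{Z(d)}$. This proves (1), and it also proves (1) for each subcomplex in the filtration.

For (2), let $a=d+1_{Z(d)}$ and $m=|Z(d)|$. Then $B=\operatorname{Ex}(d)$ is the only face with label $d$. Its boundary $\partial B$ is a cycle of degree $m+1$ in the subcomplex of faces with larger labels. Since $|a|=2t+m$, that subcomplex has $H^{m+1}=0$. Thus $\partial B=\partial c$ for a chain $c$ in it, and $B-c$ is the required cycle. ∎

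**Proof of Theorem 2.1(1).** Suppose $H^p(C(a,s))\neq0$, and put $h=|a|-s$. By the exact sequence of the pair, $H^m(\Sigma(a,t))\ne0$ for $(t,m)=(h,p)$ or for $(t,m)=(h-1,p+1)$. In either case Lemma 3.3(1) gives $s\ge t+p$, together with a vector $d\in\mathcal D_t$ with $|Z(d)|=m\le p+1$. Lemma 3.2 gives $t+p\ge\mu$, and (3.2) gives $2(t+p)\ge n+p-1$. ∎

### 3.2. Homology classes that persist

**Lemma 3.4.** *Let $d\in\mathcal D_t$, $B=\operatorname{Ex}(d)$ and $m=|Z(d)|$. Let $f$ be an edge and $\lambda\in\mathbb N$, and put*
$$a=d+1_{Z(d)}+\lambda f,\qquad t'=t+\lambda.$$
*Suppose $\rho(a|_{B\cup\{v\}})>t'$ for every $v\in Z(d)$. Then $m-1\in\Lambda_{t'+m-1}(W)$. If also $\rho(a|_B)=t'$, then $m\in\Lambda_{t'+m}(W)$.*

*Proof.* By (3.1), $\Sigma(d+1_{Z(d)},t)\subseteq\Sigma(a,t')$. The cycle of Lemma 3.3(2) involves $B$, which by hypothesis is a facet of $\Sigma(a,t')$. So this cycle is not a boundary there, and $H^m(\Sigma(a,t'))\ne0$.

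Since $|a|=2t'+m$, Lemma 3.3(1) gives $H^m(\Sigma(a,t'+1))=0$. The pair $(\Sigma(a,t'+1),\Sigma(a,t'))$ therefore has $H^{m-1}\ne0$. This is the first assertion.

If $\rho(a|_B)=t'$, the same cycle gives a nonzero class of the pair $(\Sigma(a,t'),\Sigma(a,t'-1))$. This is the second assertion. ∎

To find a suitable edge $f$, we use the Gallai–Edmonds theorem [LP, Theorem 3.2.1].

> In a finite simple graph, let $D$ be the set of vertices missed by some maximum matching. Let $A$ be the set of vertices outside $D$ with a neighbour in $D$. Each component of $D$ is factor-critical: deleting any one of its vertices leaves a graph with a perfect matching. Every maximum matching matches all but one vertex of each such component internally, and matches $A$ into distinct components of $D$.

**Lemma 3.5.** *Let $d\in\mathcal D_t$ with $t\ge1$, and let $W=B\sqcup Z$. Assume:*

- **(E)** *$d-e_w-e_{w'}\notin\mathcal D_{t-1}$ for all $w,w'\in Z$, possibly equal;*
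- **(F)** *$d-e_w+e_v\notin\mathcal D_t$ for all distinct $v,w\in Z$.*

*Then there is an edge $f$ inside $\operatorname{supp}d$ such that, for all $\lambda\in\mathbb N$ and $v\in Z$, the vector $a=d+1_Z+\lambda f$ satisfies $\rho(a|_{B\cup\{v\}})>t+\lambda$.*

*Proof.* Let $\mathcal M$ be a perfect matching of $\Gamma=G^d$, and let $\hat Z$ be the set of copies of vertices of $Z$. By (E), no edge of $\mathcal M$ lies inside $\hat Z$. The restriction of $\mathcal M$ to $\Gamma-\hat Z$ is a maximum matching. Indeed, an augmenting path would give a perfect matching of $\Gamma$ minus two vertices of $\hat Z$, contrary to (E).

Let $D,A$ be the Gallai–Edmonds sets of $\Gamma-\hat Z$, and put $S=A\cup\hat Z$. Sending $s$ to the component containing its mate in $\mathcal M$ gives a bijection $s\mapsto K_s$ from $S$ to the components of $D$. All neighbours of $D$ outside $D$ lie in $S$.

Call a subset of $\Gamma$ *full* if it contains all or none of the copies of each vertex. Permuting copies gives automorphisms of $\Gamma-\hat Z$, so $D$ and $S$ are full.

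*Step 1: a barrier for each $v\in Z$.* Consider sequences $s_0,\dots,s_r$ of distinct elements of $S$ such that $s_0$ is a copy of some $w\in Z\setminus\{v\}$ and each $s_{j+1}$ has a neighbour in $K_{s_j}$. Let $S_v$ be the set of their last terms, and let $D_v=\bigcup_{s\in S_v}K_s$.

The set $S_v$ is exactly the set of neighbours of $D_v$ in $S$, so it is full. The set $D_v$ is the union of those components of $D$ whose outside neighbours all lie in $S_v$, so it is also full. Moreover,
$$D_v\text{ is a union of }|S_v|\text{ odd components of }\Gamma-S_v. \tag{3.3}$$

We claim that no vertex in the image of $D_v$ is adjacent to $v$ in $G$. Take a sequence as above and a vertex $\hat y\in K_{s_r}$ with image $y$. Match each $s_{j+1}$ to a neighbour in $K_{s_j}$. Use factor-criticality to match the remaining vertices of $K_{s_0},\dots,K_{s_r}$ other than $\hat y$, and keep $\mathcal M$ elsewhere. This is a perfect matching of $\Gamma-s_0-\hat y$, so $d-e_w-e_y\in\mathcal D_{t-1}$. An edge $yv$ would now contradict (F), which proves the claim.

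*Step 2: the edge $f$.* If the image of $D$ contains an edge of $G$, possibly a loop, let $f$ be such an edge. All copies of its ends lie in one component of $D$. Adding $\lambda f$ enlarges that component by $2\lambda$ vertices.

Otherwise the image of $D$ is independent, and we let $f$ be the image of any edge of $\mathcal M$. For each $v$, this edge either avoids $D_v\cup S_v$ or joins $D_v$ to $S_v$. In the second case, adding $\lambda f$ adds $\lambda$ vertices to $S_v$ and $\lambda$ one-vertex components to $D_v$.

In all cases, (3.3) remains true in $\Gamma'=G^{d+\lambda f}$ for the full sets $D'_v,S'_v$ with the same images as $D_v,S_v$.

*Step 3: counting.* Put $t'=t+\lambda$, and let $c$ be the number of copies of vertices of $Z\setminus\{v\}$ in $\Gamma'$. These all lie in $S'_v$. The parallelization of $a|_{B\cup\{v\}}$ is obtained from $\Gamma'$ by deleting them and adding one copy of $v$. It has $2t'+1-c$ vertices, and the new vertex has no neighbour in $D'_v$.

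Now remove the remaining $|S'_v|-c$ vertices of $S'_v$. This leaves the $|S'_v|$ odd components in $D'_v$. It also leaves an odd number of other vertices, since $|S'_v|+|D'_v|$ is even. So there are at least $|S'_v|+1$ odd components, and every matching misses at least $c+1$ vertices. Hence $\nu(a|_{B\cup\{v\}})\le t'-c$, which gives $\rho(a|_{B\cup\{v\}})\ge t'+1$. ∎

### 3.3. Construction from an ear sequence

**Normal form.** Start with an ear sequence of cost $\mu$, with no walks of length zero. If an inner vertex of a walk was covered earlier, split the walk there. If an inner vertex is repeated, split off the closed subwalk and make it the next walk. These operations preserve the total length, increase the number of walks, and do not increase the cost. So we may assume that the inner vertices of each walk are distinct and new.

Next replace each even walk $y_0,y_1,\dots,y_{2q}$ by the two walks $y_0,y_1,y_0$ and $y_1,\dots,y_{2q}$. Discard walks of length one. The cost is still $\mu$, and only two kinds of steps remain:

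- a *pendant step* $u,y,u$, which adds the *pendant vertex* $y$ with *parent* $u$;
- an *odd ear* $y_0,y_1,\dots,y_{2q+1}$, whose *matching edges* are $y_1y_2,y_3y_4,\dots,y_{2q-1}y_{2q}$.

If there are $\varphi$ pendant steps, then there are $\mu-\varphi$ matching edges, and
$$n=1+\varphi+2(\mu-\varphi).$$

Let $T$ be the tree formed by the root and the pendant vertices joined to it by a chain of parents. Move the steps that build $T$ to the front. If $|T|\ge2$, rebuild $T$ with one of its leaves as the root. No pendant vertex outside $T$ has its parent in $T$.

Order $W$ by first appearance. This is a connected order. We will use two rules, valid for any $d$ written as a sum of edges.

- **(R1)** Let $y_0,\dots,y_{2q+1}$ be a walk whose ends precede all its inner vertices. If $y_1y_2,\dots,y_{2q-1}y_{2q}$ are among the summands of $d$, then all inner vertices lie in $\operatorname{Ex}(d)$. To see this, switch along the segment from $y_0$ to $y_{2j}$, or along the segment from $y_{2q+1}$ to $y_{2j-1}$.
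- **(R2)** If $uy$ is a summand of $d$ and $u$ has a neighbour $u'<y$, then $y\in\operatorname{Ex}(d)$. To see this, replace $uy$ by $uu'$.

**Proof of Theorem 2.1(2).**

*Case $p\ge\varphi$.* Choose $m\in\{p,p+1\}$ with $m\equiv n\pmod2$. Then $\varphi+1\le m\le n$. Put $t=(n-m)/2$, so that $t\le\mu-\varphi$ and $t+p=\lceil(n+p-1)/2\rceil$. It suffices to show that $p\in\Lambda_{t+p+\lambda}(W)$ for all $\lambda\ge0$.

Suppose $t\ge1$. Let $d$ be the sum of the last $t$ matching edges. By (R1), $\operatorname{Ex}(d)=\operatorname{supp}d$, so $|Z(d)|=m$. Since $d$ vanishes on $Z(d)$, conditions (E) and (F) hold for $Z=Z(d)$. Take $f$ from Lemma 3.5. In the notation of Lemma 3.4 we have $a|_B=d+\lambda f$, so $\rho(a|_B)=t+\lambda$. Both conclusions of Lemma 3.4 therefore apply, and one of them is the required statement.

Suppose $t=0$, so that $p\in\{n-1,n\}$. Choose $a$ with support $W$ and some coordinate equal to $1$. The value $|a|$ can be any integer at least $n$. Then $\Sigma(a,0)=\{\emptyset\}$, and $\Sigma(a,1)$ contains a vertex. Hence $n\in\Lambda_{|a|}(W)$ and $n-1\in\Lambda_{|a|-1}(W)$.

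*Case $1\le p<\varphi$.* Put $m=p+1$, so $2\le m\le\varphi$. Choose a set $Y$ of $\varphi+1-m$ pendant vertices as follows.

- If $m\ge|T|$, take the first $\varphi+1-m$ pendant vertices outside $T$.
- If $m<|T|$, take all pendant vertices outside $T$ and the last $|T|-m$ vertices of $T$.

Let $Z$ consist of the root and the pendant vertices not in $Y$, so $|Z|=m$. Let $d$ be the sum of all matching edges and of the edges joining the vertices of $Y$ to their parents. Then $d\in\mathcal D_t$, where $t=\mu+1-m\geq1$.

Neither of the first two vertices of $W$ lies in $Y$. So the vertices preceding any $y\in Y$ form a connected graph with at least two vertices, and (R2) applies to $y$. Together with (R1), this gives $Z(d)\subseteq Z$. Lemma 3.2 then forces $Z(d)=Z$.

We check (E) and (F). If $m\ge|T|$, the parent of each vertex of $Y$ either lies in $Y$ or is an inner vertex of an odd ear. Thus $d$ vanishes on $Z$, and both conditions hold.

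If $m<|T|$, then $Z$ is a connected initial segment of the order. Also $d$ vanishes at the root, because the root is a leaf of $T$ and its only child lies in $Z$.

Suppose (F) fails for $v,w$. Reorder $Z$ by a connected order starting at $v$, and leave the rest of the order unchanged. Every vertex outside $Z$ remains in $\operatorname{Ex}(d)$, and now $w\in\operatorname{Ex}(d)$ as well. Lemma 3.2 gives $\mu\le t+m-2=\mu-1$, a contradiction.

Suppose (E) fails for $w'\le w$, in the original order. Then $w'$ is not the root, so it has an earlier neighbour $v\in Z$. Adding the edge $vw'$ to $d-e_w-e_{w'}$ contradicts (F).

Lemmas 3.5 and 3.4 now give $p\in\Lambda_{\mu+\lambda}(W)$ for all $\lambda\ge0$. ∎

**Proof of Theorem 2.1(3).** Suppose $d\in\mathcal D_t$ has $|Z(d)|=1$. The first hypothesis of Lemma 3.4 then holds for every edge $f$, because $|a|=2t'+1$. So $0\in\Lambda_l(W)$ for all $l\ge t$.

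If $0\in\Lambda_s(W)$, the proof of (1) gives such a vector $d$ with $t\le s$. It remains to find one with $t\le n$.

Let $v_1,v_2$ be the first two vertices. They are adjacent, and $d-e_{v_2}+e_{v_1}\in\mathcal D_t$. This is impossible in a bipartite graph. So $W$ contains an odd cycle, possibly a loop.

Choose a connected order that begins by going around this cycle. Let $d'$ be the sum of the matching edges of the cycle, viewed as an odd ear, and of one edge from each remaining vertex to an earlier neighbour. Then $d'$ is a sum of at most $n-1$ edges, and (R1) and (R2) give $|Z(d')|=1$. ∎

## 4. Proof of Theorem A

### 4.1. Diagrams on the Boolean lattice

A *diagram* is a covariant functor from the poset of subsets of $V$ to finite-dimensional $\Bbbk$-vector spaces. An order-convex family of subsets defines a diagram: put $\Bbbk$ on its members and $0$ elsewhere, with identity maps between members. Let $\mathsf P_W$, $\mathsf E_W$ and $\mathsf S_W$ be the diagrams of the families $\{B\supseteq W\}$, $\{B\subseteq W\}$ and $\{W\}$. Then
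$$\operatorname{Hom}(\mathsf P_W,\mathsf A)=\mathsf A(W),\qquad \operatorname{Hom}(\mathsf A,\mathsf E_W)=\mathsf A(W)^*.$$
The $\mathsf P_W$ are the indecomposable projectives, the $\mathsf E_W$ are the indecomposable injectives, and the $\mathsf S_W$ are the simple diagrams. A nonzero map $\mathsf P_W\to\mathsf P_U$ requires $U\subseteq W$.

The simplicial boundary gives injective resolutions
$$0\to\mathsf S_W\to\mathsf E_W\to\bigoplus_{w\in W}\mathsf E_{W\setminus w}\to\dots\to\mathsf E_\emptyset\to0, \tag{4.1}$$
$$0\to\mathsf P_W\to\mathsf E_V\to\bigoplus_{w\in W}\mathsf E_{V\setminus w}\to\dots\to\mathsf E_{V\setminus W}\to0. \tag{4.2}$$
Exactness follows by evaluating at each subset and toggling. Both resolutions have length $|W|$. In particular, the category of diagrams has finite global dimension.

Let $\beta_{p,W}(\mathsf A)=\dim\operatorname{Ext}^p(\mathsf A,\mathsf S_W)$. This is the multiplicity of $\mathsf P_W$ in homological degree $p$ of the minimal projective resolution $\mathsf Q$ of $\mathsf A$. For a bounded cochain complex $\mathsf N$ of diagrams, put $\operatorname{Ext}^i(\mathsf A,\mathsf N)=H^i\operatorname{Hom}(\mathsf Q,\mathsf N)$.

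Filtering by homological degree gives the following vanishing principle.

**(V)** *Let $\mathsf Q$ be a bounded complex of projectives. If $H^{j-p}(\mathsf N(W))=0$ whenever $\mathsf P_W$ occurs in $\mathsf Q_p$, then $H^j\operatorname{Hom}(\mathsf Q,\mathsf N)=0$.*

**Lemma 4.1.** *For every bounded cochain complex $\mathsf M$ and every integer $i$, there is a bounded cochain complex $\mathsf N$ such that:*

1. *$\operatorname{Ext}^i(\mathsf A,\mathsf N)\cong\operatorname{Ext}^i(\mathsf A,\mathsf M)$ for every diagram $\mathsf A$;*
2. *$\mathsf N^q(W)=0$ whenever $q+|W|<i$.*

*Proof.* Replace $\mathsf M$ by a quasi-isomorphic bounded complex of projectives. After cancelling the components of the differential that are isomorphisms, we may assume that every nonzero component $\mathsf P_W\to\mathsf P_U$ has $U\subsetneq W$.

The summands $\mathsf P_W\subseteq\mathsf M^q$ with $q+|W|<i$ then form a subcomplex $\mathsf M'$. Put $\mathsf N=\mathsf M/\mathsf M'$. Property (2) holds because $\mathsf P_U(W)\ne0$ implies $|U|\le|W|$.

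By (4.2), $\operatorname{Ext}^{j-q}(\mathsf A,\mathsf P_W)=0$ when $j-q>|W|$. Hence $\operatorname{Ext}^j(\mathsf A,\mathsf M')=0$ for all $j\ge i$, and the long exact sequence gives (1). ∎

For $a\in\mathbb N^V$, let $\mathsf A_{a,k}$ be the diagram of the family
$$\{B\subseteq V:\rho(a|_B)=|a|-k\}.$$
By (4.1), $\beta_{p,W}(\mathsf A_{a,k})$ is computed by the relative chain complex on the members of this family contained in $W$. If $W\not\subseteq\operatorname{supp}a$, that complex is acyclic, by toggling a vertex of weight zero. If $W\subseteq\operatorname{supp}a$, then
$$\beta_{p,W}(\mathsf A_{a,k})=\dim H^p\bigl(C(a|_W,s)\bigr),\qquad s=k-\sum_{v\notin W}a_v. \tag{4.3}$$

### 4.2. Local cohomology as an Ext group

Let $\alpha\in\mathbb Z^V$ have negative support $F_0=\{v:\alpha_v<0\}$. Let $a\in\mathbb N^V$ be any vector that agrees with $\alpha$ outside $F_0$. For $F\subseteq V$, put $x_F=\prod_{v\in F}x_v$, and let $F^\perp$ be the set of vertices with no neighbour in $F$.

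The degree $\alpha$ part of $(I^k/I^{k+1})_{x_F}$ vanishes unless $F$ is independent and contains $F_0$. For such $F$, the ideal $IR_{x_F}$ is generated by the variables outside $F^\perp$ and the edges inside $F^\perp$. The vertices of $F$ are isolated in $F^\perp$. So the largest power of $IR_{x_F}$ that contains $x^\alpha$ has exponent
$$\sum_{v\notin F^\perp}a_v+\nu(a|_{F^\perp})=|a|-\rho(a|_{F^\perp}).$$

If $F_0$ is not independent, all local cohomology in degree $\alpha$ vanishes. For independent $F_0$, define a complex of injective diagrams by
$$\mathsf M^q=\bigoplus_{\substack{F\supseteq F_0\text{ independent}\\ |F|=q}}\mathsf E_{F^\perp}.$$
Its differential consists of the natural surjections, with Čech signs. The calculation above identifies $\operatorname{Hom}(\mathsf A_{a,k},\mathsf M)$ with the degree $\alpha$ part of the Čech complex of $I^k/I^{k+1}$. Therefore
$$H^i_{\mathfrak m}(I^k/I^{k+1})_\alpha\cong\operatorname{Ext}^i(\mathsf A_{a,k},\mathsf M). \tag{4.4}$$
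The complex $\mathsf M$ depends on $F_0$, but not on $a$ or $k$.

### 4.3. The induction

**Proposition 4.2.** *Fix an independent set $F_0$, an integer $i$, and $l\ge1$. Suppose $\operatorname{Ext}^i(\mathsf A_{a,l},\mathsf M)=0$ for all $a\in\mathbb N^V$. Then $\operatorname{Ext}^i(\mathsf A_{a,k},\mathsf M)=0$ for all $a$ and all $k\geq 0$ with $\min\{k,|V|\}\le l$.*

*Proof.* Take $\mathsf N$ from Lemma 4.1.

*Step 1. If $p\in\Lambda_l(W)$, then $H^{i-p}(\mathsf N(W))=0$.*

We use induction on $|W|$. By (4.3), there is a vector $a$ with support $W$ and $\beta_{p,W}(\mathsf A_{a,l})\neq0$. Let $\mathsf Q$ be the minimal projective resolution of $\mathsf A_{a,l}$. All its summands $\mathsf P_U$ have $U\subseteq W$. Those with $U\subsetneq W$ form a subcomplex $\mathsf Q'$.

Suppose $\mathsf P_U$ occurs in $\mathsf Q'_q$. By (4.3), $q\in\Lambda_s(U)$ for some $s<l$. We claim that
$$H^{i-1-q}(\mathsf N(U))=0 .$$
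If $q=|U|$, this follows from Lemma 4.1(2). If $q<|U|$, Proposition 2.2(1) gives $q+1\in\Lambda_l(U)$, and the induction hypothesis applies.

Thus $H^{i-1}\operatorname{Hom}(\mathsf Q',\mathsf N)=0$ by (V). Also $H^i\operatorname{Hom}(\mathsf Q,\mathsf N)=0$, by the hypothesis and Lemma 4.1(1). The long exact sequence gives $H^i\operatorname{Hom}(\mathsf Q/\mathsf Q',\mathsf N)=0$.

By minimality, $\mathsf Q/\mathsf Q'$ has zero differential. It contains $\mathsf P_W$ in homological degree $p$. So $H^{i-p}(\mathsf N(W))$ is a direct summand of this zero group.

*Step 2. If $W$ is independent, then $H^i(\mathsf N(W))=0$.*

Lemma 4.1(1), applied to $\mathsf P_W$, gives $H^i(\mathsf N(W))\cong H^i(\mathsf M(W))$. The complex $\mathsf M(W)$ has as a basis the sets $F\supseteq F_0$ for which $F\cup W$ is independent. If $W\not\subseteq F_0$, it is acyclic by toggling a vertex of $W\setminus F_0$. If $W\subseteq F_0$, it equals $\mathsf M(\emptyset)$. So it remains to show that $\operatorname{Ext}^i(\mathsf P_\emptyset,\mathsf M)=0$.

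Since $I\neq0$, there is a vertex $u\notin F_0$. Consider the exact sequence
$$0\to\mathsf P_{\{u\}}\to\mathsf P_\emptyset\to\mathsf E_{V\setminus u}\to0 .$$
We have $\mathsf E_{V\setminus u}=\mathsf A_{le_u,l}$. If $u$ has a loop, then $\mathsf P_{\{u\}}=\mathsf A_{2le_u,l}$. If $u$ has no loop, then $\mathsf M(\{u\})$ is acyclic, as just shown. In either case $\operatorname{Ext}^i(-,\mathsf M)$ vanishes on both outer terms, and hence on $\mathsf P_\emptyset$.

*Step 3. Conclusion.*

Suppose $\beta_{p,W}(\mathsf A_{a,k})\ne0$. By (4.3), $p\in\Lambda_s(W)$ for some $s\le k$, and so $\min\{s,|W|\}\le l$. By Proposition 2.2(2), either $p\in\Lambda_l(W)$, or $W$ is independent and $p=0$. Step 1 or Step 2 gives $H^{i-p}(\mathsf N(W))=0$. Now (V) and Lemma 4.1(1) give $\operatorname{Ext}^i(\mathsf A_{a,k},\mathsf M)=0$. ∎

**Proof of Theorem A.** We may assume $l\ge1$, since $l=0$ forces $k=0$. Fix $j$, and put
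$$L_k=\operatorname{Ext}_R^j\bigl(I^k/I^{k+1},R(-1_V)\bigr).$$
By graded local duality, $(L_k)_{-\alpha}$ is dual to $H^{|V|-j}_{\mathfrak m}(I^k/I^{k+1})_\alpha$.

Let $F=\{v:x_v\notin\mathfrak p\}$. The annihilator of $L_k$ is a monomial ideal, so $(L_k)_{\mathfrak p}\ne0$ exactly when $(L_k)_{x_F}\ne0$. Since $L_k$ is finitely generated, the degree $\gamma$ part of $(L_k)_{x_F}$ equals $(L_k)_{\gamma+\lambda1_F}$ for $\lambda\gg0$. By (4.4), local cohomology in degree $\alpha$ does not depend on the sizes of the negative coordinates of $\alpha$. Consequently, $\mathfrak p\in\operatorname{Supp}L_k$ if and only if
$$H^{|V|-j}_{\mathfrak m}(I^k/I^{k+1})_\alpha\ne0$$
for some $\alpha$ whose negative support contains $F$.

By (4.4) and Proposition 4.2, this condition passes from $k$ to $l$, even with the same negative support. So $\operatorname{Supp}L_k\subseteq\operatorname{Supp}L_l$. Local duality over $R_{\mathfrak p}$, with $j=\operatorname{ht}\mathfrak p-i$, turns this into the assertion about $H^i_{(\mathfrak p)}$. ∎

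## 5. Examples

**Example 5.1 (local cohomology that depth does not detect).** Let $W$ be a cycle of odd length $n\ge3$. Obtain $G$ by attaching $n$ leaves to each vertex of $W$. We claim that, for $0\le i<n$,
$$H^i_{\mathfrak m}(I^k/I^{k+1})\ne0\iff 2k\ge n+i-1 .$$
So the depth is zero from $k=(n-1)/2$ on, while new local cohomology modules keep appearing until $k=n-1$.

We use (4.4). If $|F_0|\ge n$, then $\mathsf M$ vanishes in degrees below $n$. If $0<|F_0|<n$, some cycle vertex has a neighbour in $F_0$ and a leaf outside $F_0$. Toggling this leaf does not change $F^\perp$, so the Čech complex in that degree is acyclic.

Now let $F_0=\emptyset$, and consider $\mathsf M(U)$ for $U\subseteq V$.

- If $U\supseteq W$, then $\mathsf M(U)$ is $\Bbbk$ in degree zero.
- If $\emptyset\ne U\cap W\ne W$, choose $w\in W\setminus U$ adjacent to $U\cap W$. Toggling a leaf of $w$ shows that $\mathsf M(U)$ is acyclic.
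- If $U\cap W=\emptyset$, choose adjacent $w,w'\in W$. Toggle a leaf of $w'$ on the sets containing $w$, and a leaf of $w$ on the other sets. Again $\mathsf M(U)$ is acyclic.

By (V) and (4.3), nonvanishing therefore requires $i\in\Lambda_s(U)$ for some $U\supseteq W$ and $s\le k$. Such a set $U$ is connected, so Theorem 2.1(1) gives $2k\ge n+i-1$.

Conversely, if $a$ has support $W$, then $\operatorname{Ext}^i(\mathsf A_{a,k},\mathsf M)\cong H^i(C(a,k))$. The cycle is itself an ear sequence of cost $(n-1)/2$, so Theorem 2.1(2) settles the case $i\geq1$. For $i=0$, take $a=1_W$ and $k=(n-1)/2$, and apply Theorem 2.1(3).

**Example 5.2 (the stabilization bound).** For a path on $r\ge4$ vertices, the formula of [LTT] shows that $\operatorname{depth}R/I^t$ first reaches its minimum value $1$ at $t=r-2$. Hence $H^1_{\mathfrak m}(I^k/I^{k+1})$ is first nonzero at $k=r-3$. So the bound $|V|$ in Theorem A cannot be replaced by anything smaller than $|V|-3$.

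Finally, Theorem A does not extend to all squarefree monomial ideals. It fails there already for $i=0$, by [KSS].
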